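# A short proof of the quenched large deviation principle for renewal–reward processes in random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Den Hollander and Zamparo proved a quenched weak large deviation principle for the total reward of a disordered pinning model with rewards in a separable Banach space. Its rate function is the Legendre transform of a variational free energy. We give a short proof based on Kingman's theorem, monotone convergence and the Hahn–Banach theorem. The reward laws are neither perturbed nor truncated, and the weak principle needs no tightness argument. The proof covers the constrained and the free model under weaker hypotheses.

## 1. The theorem

Let $f$ be an ergodic measure-preserving map of a probability space $(\Omega,\mathcal F,\mathbb P)$. The words "integrable" and "almost surely" (a.s.) refer to $\mathbb P$. Let $\mathcal X$ be a real separable Banach space with dual $\mathcal X^*$. We are given the following data, measurable in $\omega\in\Omega$:

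- a probability mass function $p_\omega$ on $\mathbb N\cup\{\infty\}$, where $\mathbb N=\{1,2,\dots\}$;
- Borel probability measures $\lambda_\omega(\cdot\,|\,s)$ on $\mathcal X$;
- real numbers $v_\omega(s)$.

Under $P_\omega$, the waiting times $S_i$ and rewards $X_i$ are generated as follows. Put $T_0=0$ and $T_i=S_1+\dots+S_i$. Given the first $i-1$ pairs, with $T_{i-1}=t<\infty$, the pair $(S_i,X_i)$ has law $p_{f^t\omega}(s)\lambda_{f^t\omega}(dx\,|\,s)$. Set
$$
\mathcal T=\{T_0,T_1,\dots\},\qquad W_t=\sum_{i\ge1:\,T_i\le t}X_i,\qquad H_t=\sum_{i\ge1:\,T_i\le t}v_{f^{T_{i-1}}\omega}(S_i).
$$
For $t\in\mathbb N$, the *constrained* and *free* models are the measures
$$
\mu_{\omega,t}(A)=E_\omega\big[e^{H_t};\,W_t/t\in A,\ t\in\mathcal T\big],\qquad
\nu_{\omega,t}(A)=E_\omega\big[e^{H_t};\,W_t/t\in A\big].
$$
We usually omit $\omega$. We write $a^\pm=\max\{\pm a,0\}$ and use the convention $0\cdot\infty=0$. Two hypotheses are in force throughout.

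**(A)** There are $\sigma_1,\dots,\sigma_m\in\mathbb N$ with greatest common divisor $1$ such that, for each $s\in\{\sigma_1,\dots,\sigma_m\}$, the functions $\log p(s)$, $v(s)^-$ and $\log\int e^{-\|x\|}\lambda(dx\,|\,s)$ are integrable.

**(B)** For some $\eta\ge0$, the function $V=\sup_{s\in\mathbb N}(v(s)-\eta s)^+$ is integrable.

For $\varphi\in\mathcal X^*$ and $\zeta\in\mathbb R$, let
$$
\Upsilon_\varphi(\zeta)=\inf_R\ \operatorname*{ess\,sup}_\omega\ \log E_\omega\Big[e^{\varphi(X_1)+v_\omega(S_1)-\zeta S_1+R(f^{S_1}\omega)-R(\omega)};\,S_1<\infty\Big],
$$
where $R$ ranges over the positive, a.s. finite random variables on $\Omega$. Define
$$
z(\varphi)=\inf\{\zeta\in\mathbb R:\Upsilon_\varphi(\zeta)\le0\},\qquad J(w)=\sup_{\varphi\in\mathcal X^*}\{\varphi(w)-z(\varphi)\}.
$$

Measures $m_t$ satisfy the *weak large deviation principle* (weak LDP) with rate function $h$ if, for all open $G$ and all compact $K$,
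$$
\liminf_{t\to\infty}\frac1t\log m_t(G)\ge-\inf_Gh,\qquad \limsup_{t\to\infty}\frac1t\log m_t(K)\le-\inf_Kh .
$$

**Theorem 1 (constrained model).**

1. *For each $\varphi\in\mathcal X^*$, we have $\frac1t\log\int e^{t\varphi}d\mu_t\to z(\varphi)$ a.s. The function $z$ is convex, lower semicontinuous, never $-\infty$, and finite at $0$.*
2. *Almost surely, $(\mu_t)$ satisfies the weak LDP with rate function $J$.*

For the free model, write $q_\tau(s)=P_{f^\tau\omega}[S_1>s]$.

**Theorem 2 (free model).** *Suppose there is $\ell\in[-\infty,0]$ such that, a.s., for every $\varepsilon>0$,*
$$
\limsup_{s\to\infty}\ \sup_{\tau\ge0}\frac{\log q_\tau(s)-\varepsilon\tau}{s}\ \le\ \ell\ \le\ \liminf_{s\to\infty}\ \inf_{\tau\ge0}\frac{\log q_\tau(s)+\varepsilon\tau}{s}.\tag{T}
$$
*Put $z_\ell=\max\{z,\ell\}$ and $I_\ell(w)=\sup_{\varphi\in\mathcal X^*}\{\varphi(w)-z_\ell(\varphi)\}$.*

1. *For each $\varphi\in\mathcal X^*$, we have $\frac1t\log\int e^{t\varphi}d\nu_t\to z_\ell(\varphi)$ a.s.*
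2. *Almost surely, $(\nu_t)$ satisfies the weak LDP with rate function $I_\ell$.*

**Corollary 3.** *Suppose that $\dim\mathcal X<\infty$ and that $V'=\sup_{s\in\mathbb N}\big(\log\int e^{\xi\|x\|-Ms}\lambda(dx\,|\,s)\big)^+$ is integrable for some $\xi>0$ and $M\ge0$. Then in both theorems the upper bound holds for all closed sets, and the rate function has compact level sets.*

## 2. Earlier work and what is new

### The known result

These statements are due to den Hollander and Zamparo [6, §1.3], under stronger hypotheses. All our comparisons refer to the arXiv version of [6]. The case without disorder is due to Zamparo [11]. We know of no other proof with disorder.

In [6], the authors assume (B), the condition on $p$ in (A), and the integrability of every $v(s)^-$. For the rewards, they require a finite-dimensional subspace $\mathcal V$, random vectors $r_s\in\mathcal V$, points $x_s\in\mathcal X$ and compact sets $K_s$ such that
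$$
\sup_s(\|r_s\|-\eta s)^+,\qquad \log\lambda\big(B(r_s+x_s,\delta)\,|\,s\big),\qquad \log\lambda(r_s+K_s\,|\,s)
$$
are integrable for some $\eta\ge0$, all $s$ and all $\delta>0$. Here $B(w,\delta)$ is the open ball. These assumptions imply (A), because
$$
0\le-\log\int e^{-\|x\|}\lambda(dx\,|\,s)\le\|r_s\|+\|x_s\|+1-\log\lambda\big(B(r_s+x_s,1)\,|\,s\big).
$$
Their tail condition is (T) with the limit $\varepsilon\downarrow0$ taken on each side, which is equivalent to (T) by monotonicity. So the results above contain theirs.

Our statements are more general in two ways.

- **Hypothesis (A) is strictly weaker.** It allows $\lambda_\omega(\cdot\,|\,s)=\delta_{e_{n(\omega)}}$, where $(e_n)$ is an orthonormal sequence in a Hilbert space and $n(\omega)$ takes every value with positive probability. No set $\mathcal V+K_s$ contains all the $e_n$.
- **The dual need not be separable.** Theorem 2(2) is stated in [6] for separable $\mathcal X^*$ when $\ell>-\infty$. We do not need this.

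### The simplification

The proof in [6] deals with three difficulties.

1. Kingman's theorem does not apply to $\log\mu_t(B)$ for a ball $B$, since this can be $-\infty$. The authors build a sequence of smoothed reward laws, couple them to the original laws, and remove the smoothing by exponential approximation (§2.3).
2. The rate function must be identified without exponential tightness. They use truncated partition functions, tightness of a weighted annealed measure, closed convex hulls, Fatou's lemma and the finite dimension of $\mathcal V$ (§§2.1, 2.4).
3. The free model has separate proofs for $\ell=-\infty$ and $\ell>-\infty$. The second uses Sion's minimax theorem and a countable approximation in $\mathcal X^*$ (§§3.1, 3.2).

We avoid the first difficulty by replacing the indicator of a ball with $e^{-tk\|x-w\|}$. This device goes back to Varadhan [9] and was used for directed polymers by Carmona and Hu [4] and Carmona [3]. Lemma 6 below is the argument of [3, Step 4]. Subadditivity for concave test functions appears in Bryc [2]. In [3] the rate function is then identified by exponential tightness and Varadhan's lemma, which are unavailable here.

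The new step is Lemma 5, which identifies the Legendre transform **for each fixed $k$**, before $k\to\infty$. At that stage the approximate rate function is finite and Lipschitz. A linear functional is an increasing limit of concave functions, each of which is uniformly close to a maximum of finitely many cones. This observation settles the second difficulty in a few lines, and the same identity reduces the third to a single computation.

Proving the dual identity by monotone convergence is a strategy from Cramér's theory [1, 5, 8], also followed in [6]. The variational formula (Lemma 7) already has a short proof in [6, §2.2], which we include. The standard arguments for Theorem 2(1) and Corollary 3 are also as in [6]. No result of [6] is assumed.

### Two classical tools

**Kingman's theorem** [7]. *Let $a_t$, $t\ge t_0$, be random variables with values in $(-\infty,\infty]$. Suppose that each $a_t^-$ is integrable and that $a_{s+t}\ge a_s+a_t\circ f^s$ a.s. for $s,t\ge t_0$. Then, a.s.,*
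$$
\lim_t\frac{a_t}t=\lim_t\frac{\mathbb Ea_t}t=\sup_{t\ge t_0}\frac{\mathbb Ea_t}t .
$$
This is the form used in [6]. The appendix gives the routine reduction to $t_0=1$.

**The Hahn–Banach theorem.** A convex $k$-Lipschitz function $h:\mathcal X\to\mathbb R$ has a subgradient of norm at most $k$ at every point. Writing $h^*(\varphi)=\sup_u\{\varphi(u)-h(u)\}$, this says that
$$
h(w)=\max_{\|\varphi\|\le k}\{\varphi(w)-h^*(\varphi)\}.\tag{1}
$$

## 3. The constrained model

The process restarts at each renewal in the shifted environment. Keeping only the paths with a renewal at time $s$ gives, for measurable $F\ge0$ and $s,t\in\mathbb N$,
$$
\int F\,d\mu_{\omega,s+t}\ \ge\ \iint F\Big(\frac{sx+ty}{s+t}\Big)\,\mu_{\omega,s}(dx)\,\mu_{f^s\omega,t}(dy).\tag{2}
$$
The definition of $V$ gives
$$
H_t\le\eta t+\sum_{j=0}^{t-1}V\circ f^j,\tag{3}
$$
so $\mu_t$ and $\nu_t$ are a.s. finite. Fix $t_0\in\mathbb N$ such that every $t\ge t_0$ is a sum of terms from $\{\sigma_1,\dots,\sigma_m\}$. For continuous $g:\mathcal X\to\mathbb R$, put
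$$
Z_t(g)=\int e^{tg}\,d\mu_t\quad(t\ge1),\qquad Z_0(g)=1 .
$$

**Lemma 4 (limits).** *For each concave Lipschitz function $g$ there is $\Lambda(g)\in(-\infty,\infty]$ such that, a.s.,*
$$
\Lambda(g)=\lim_t\frac1t\log Z_t(g)=\lim_t\frac1t\mathbb E\log Z_t(g)=\sup_{t\ge t_0}\frac1t\mathbb E\log Z_t(g).\tag{4}
$$
*Moreover, $(\log Z_t(g))^-$ is integrable for $t\ge t_0$, and $\Lambda(0)<\infty$.*

*Proof.* By (2) and concavity,
$$
Z_{s+t}(g)\ge Z_s(g)\cdot Z_t(g)\circ f^s.\tag{5}
$$
Let $k\ge1$ be a Lipschitz constant of $g$. Restricting to $S_1=s$ and using Jensen's inequality gives
$$
Z_s(g)\ge e^{sg(0)}\,p(s)\,e^{v(s)}\Big(\int e^{-\|x\|}\lambda(dx\,|\,s)\Big)^k .
$$
So $(\log Z_t(g))^-$ is integrable for $t=\sigma_i$ by (A), and then for all $t\ge t_0$ by (5). Kingman's theorem gives (4). By (3), $\Lambda(0)\le\eta+\mathbb EV$. ∎

For $k\in\mathbb N$ and $w\in\mathcal X$, define
$$
g_{k,w}(x)=-k\|x-w\|,\qquad J_k(w)=-\Lambda(g_{k,w})\in[-\Lambda(0),\infty).
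$$

**Lemma 5 (duality at fixed $k$).** *The function $J_k$ is convex and $k$-Lipschitz, and $J_k^*(\varphi)=\Lambda(\varphi)$ whenever $\|\varphi\|\le k$.*

*Proof.* The Lipschitz bound follows from $|g_{k,u}-g_{k,w}|\le k\|u-w\|$. By (2) and the triangle inequality,
$$
Z_{2t}(g_{k,(u+w)/2})\ge Z_t(g_{k,u})\cdot Z_t(g_{k,w})\circ f^t .
$$
Apply $\frac1{2t}\mathbb E\log$ and let $t\to\infty$. This shows that $J_k$ is midpoint convex. Being continuous, it is convex.

Let $\|\varphi\|\le k$. For every $u$ we have $\varphi(u)+g_{k,u}\le\varphi$, so $\varphi(u)-J_k(u)\le\Lambda(\varphi)$. Thus $J_k^*(\varphi)\le\Lambda(\varphi)$.

For the converse, take a dense sequence $(u_j)$ in $\mathcal X$. Let $Q_n$ be the convex hull of $u_1,\dots,u_n$, which is compact, and put
$$
\psi_n(x)=\max_{u\in Q_n}\{\varphi(u)-k\|x-u\|\}.
$$
This function is $k$-Lipschitz. It is concave, because $Q_n$ is convex and the expression in braces is jointly concave in $(x,u)$. Also $\psi_n\uparrow\varphi$ pointwise, since
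$$
\varphi(x)-2k\operatorname{dist}(x,Q_n)\le\psi_n(x)\le\varphi(x).
$$
For $t\ge t_0$, apply monotone convergence first to $\mu_t$ and then to $\mathbb P$. The second application is allowed because $(\log Z_t(\psi_1))^-$ is integrable. We get $\mathbb E\log Z_t(\psi_n)\uparrow\mathbb E\log Z_t(\varphi)$. Exchanging the supremum over $n$ with the supremum in (4) gives
$$
\Lambda(\varphi)=\sup_n\Lambda(\psi_n).\tag{6}
$$

Now let $N$ be a finite $\varepsilon$-net of $Q_n$. Then $\psi_n\le2k\varepsilon+\max_{u\in N}\{\varphi(u)+g_{k,u}\}$, so
$$
Z_t(\psi_n)\le e^{2k\varepsilon t}\sum_{u\in N}e^{t\varphi(u)}Z_t(g_{k,u}).
$$
The almost sure limit in (4) yields
$$
\Lambda(\psi_n)\le2k\varepsilon+\max_{u\in N}\{\varphi(u)-J_k(u)\}\le2k\varepsilon+J_k^*(\varphi).
$$
Let $\varepsilon\downarrow0$ and use (6). ∎

**Lemma 6 (from cones to the LDP).** *Let $m_t$ be random finite measures on $\mathcal X$ with $c:=\limsup_t\frac1t\log m_t(\mathcal X)<\infty$ a.s. For $k\in\mathbb N$, let $h_k:\mathcal X\to\mathbb R$ be $k$-Lipschitz. Suppose that for each $k$ and $w$,*
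$$
\frac1t\log\int e^{tg_{k,w}}\,dm_t\to-h_k(w)\quad\text{a.s.}\tag{7}
$$
*Then a.s. $(m_t)$ satisfies the weak LDP with rate function $h=\sup_kh_k$.*

*Proof.* Outside one null set, $c<\infty$ and (7) holds for all $k$ and all $w$ in a countable dense set. Fix such an $\omega$. Both sides of (7) are $k$-Lipschitz in $w$ (for $t$ so large that $m_t\ne0$), so (7) holds for all $w$. For $B=B(w,\delta)$,
$$
e^{-tk\delta}m_t(B)\le\int e^{tg_{k,w}}\,dm_t\le m_t(B)+e^{-tk\delta}m_t(\mathcal X).
$$

The right inequality gives
$$
-h(w)\le-h_k(w)\le\max\Big\{\liminf_t\frac1t\log m_t(B),\ c-k\delta\Big\}.
$$
Letting $k\to\infty$ gives $\liminf_t\frac1t\log m_t(B)\ge-h(w)$, and hence the lower bound for open sets.

The left inequality gives $\limsup_t\frac1t\log m_t(B)\le k\delta-h_k(w)$. Let $K$ be compact and $a<\inf_Kh$. For each $w\in K$, choose $k$ and then $\delta$ so that $k\delta-h_k(w)<-a$. Finitely many of these balls cover $K$, so $\limsup_t\frac1t\log m_t(K)\le-a$. ∎

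It remains to match $\Lambda$ with the variational definition of $z$.

**Lemma 7 (variational formula).** *We have $\Lambda=z$ on $\mathcal X^*$. If $\zeta>z(\varphi)$, then $\sum_{t\ge0}e^{-\zeta t}Z_t(\varphi)<\infty$ a.s.*

*Proof.* Write $Z_t=Z_t(\varphi)$ and $b_s=E_\omega[e^{\varphi(X_1)+v_\omega(s)};S_1=s]$. Conditioning on the first renewal gives
$$
Z_t=\sum_{s=1}^tb_s\cdot Z_{t-s}\circ f^s\qquad(t\ge1).\tag{8}
$$

Let $\zeta>\Lambda(\varphi)$. By Lemma 4, a.s. $0<Z_t<\infty$ for all large $t$. By (5), every $Z_t$ is then a.s. finite. So by (4), $U=\sum_{t\ge0}e^{-\zeta t}Z_t$ lies in $(1,\infty)$ a.s. Summing (8) gives
$$
U=1+\sum_{s\ge1}e^{-\zeta s}b_s\cdot U\circ f^s.
$$
The choice $R=\log U$ shows that $\Upsilon_\varphi(\zeta)\le0$. Hence $z(\varphi)\le\Lambda(\varphi)$.

Conversely, let $\Upsilon_\varphi(\zeta)\le0$ and $c>\zeta$. Choose $R$ for which the essential supremum defining $\Upsilon_\varphi(\zeta)$ is at most $c-\zeta$. Then
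$$
\sum_{s\ge1}e^{-cs}b_s\,e^{R\circ f^s}\le e^R\quad\text{a.s.}
$$
Since $Z_0=1\le e^R$, induction in (8) gives $Z_t\le e^{ct+R}$ a.s. for all $t$. Thus $\Lambda(\varphi)\le c$, and so $\Lambda(\varphi)\le z(\varphi)$. ∎

**Proof of Theorem 1.** By (1) and Lemmas 5 and 7,
$$
J_k(w)=\max_{\|\varphi\|\le k}\{\varphi(w)-z(\varphi)\},
$$
so $\sup_kJ_k=J$. Lemma 4 verifies the hypotheses of Lemma 6 for $m_t=\mu_t$ and $h_k=J_k$. This proves part 2.

The limit and the finiteness assertions in part 1 follow from Lemmas 4 and 7. On each ball $\{\|\varphi\|\le k\}$, the function $z$ equals $J_k^*$, a supremum of weak\* continuous affine functions. Hence $z$ is convex and lower semicontinuous in norm. ∎

Lower semicontinuity also holds in the weak\* topology, although we do not use it. Indeed, the sublevel sets of $z$ are convex and meet every closed ball about $0$ in a weak\* closed set. By the Krein–Šmulian theorem, such sets are weak\* closed.

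## 4. The free model

**Proof of Theorem 2.** Decomposing at the last renewal $\tau\le t$ gives, for measurable $F\ge0$,
$$
E_\omega\big[F(W_t)e^{H_t}\big]=\sum_{\tau=0}^tq_\tau(t-\tau)\,E_\omega\big[F(W_\tau)e^{H_\tau};\,\tau\in\mathcal T\big].\tag{9}
$$

*Part 1.* By (9),
$$
\int e^{t\varphi}d\nu_t=\sum_{\tau=0}^tq_\tau(t-\tau)Z_\tau(\varphi).
$$
The terms $\tau=t$ and $\tau=0$ have exponential growth rates $z(\varphi)$ and $\ell$, which gives the lower bound. Now let $c>z_\ell(\varphi)$ and $\varepsilon>0$. By Lemma 7, (T) and $q_\tau\le1$, a.s. there is $C<\infty$ such that
$$
Z_\tau(\varphi)\le Ce^{c\tau},\qquad q_\tau(s)\le Ce^{cs+\varepsilon\tau}\qquad(s,\tau\ge0).
$$
The sum is then at most $(t+1)C^2e^{(c+\varepsilon)t}$, which gives the upper bound.

*Part 2.* Define
$$
h_k(w)=\inf_{0<\beta\le1}\big\{\beta J_k(w/\beta)-(1-\beta)\ell\big\}.
$$
If $\ell=-\infty$, we allow only $\beta=1$, here and below, so that $h_k=J_k$.

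The function $h_k$ is finite, because $J_k$ is finite and bounded below. It is $k$-Lipschitz, as an infimum of $k$-Lipschitz functions. It is convex, because the perspective $(w,\beta)\mapsto\beta J_k(w/\beta)$ of a convex function is jointly convex. For $\|\varphi\|\le k$, the substitution $w=\beta u$ and Lemmas 5 and 7 give
$$
h_k^*(\varphi)=\sup_\beta\big\{\beta z(\varphi)+(1-\beta)\ell\big\}=z_\ell(\varphi).
$$
Hence, by (1),
$$
h_k(w)=\max_{\|\varphi\|\le k}\{\varphi(w)-z_\ell(\varphi)\},\tag{10}
$$
and $\sup_kh_k=I_\ell$. Part 1 with $\varphi=0$ controls the total mass. By Lemma 6, it remains to check (7) for $m_t=\nu_t$ and fixed $k,w$.

Let $\varphi$ attain the maximum in (10). Since $g_{k,w}\le\varphi-\varphi(w)$, part 1 gives
$$
\limsup_t\frac1t\log\int e^{tg_{k,w}}d\nu_t\le z_\ell(\varphi)-\varphi(w)=-h_k(w)\quad\text{a.s.}
$$

For the reverse bound, fix $\beta$ and keep only the term $\tau=\lfloor\beta t\rfloor$ in (9). Since $\|tw-\tau w/\beta\|\le\|w\|/\beta$,
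$$
\int e^{tg_{k,w}}d\nu_t\ \ge\ e^{-k\|w\|/\beta}\,q_\tau(t-\tau)\,Z_\tau(g_{k,w/\beta}).
$$
We have $\liminf_t\frac1t\log q_\tau(t-\tau)\ge(1-\beta)\ell$. This follows from (T) if $\beta<1$, and from $q_t(0)=1$ if $\beta=1$. By (4),
$$
\liminf_t\frac1t\log\int e^{tg_{k,w}}d\nu_t\ge(1-\beta)\ell-\beta J_k(w/\beta)\quad\text{a.s.}
$$
Letting $\beta$ run through a minimising sequence for $h_k(w)$ proves (7). ∎

**Proof of Corollary 3.** Given the waiting times, the rewards are independent. Together with (3), this gives
$$
E_\omega\big[e^{\xi\|W_t\|+H_t}\big]\le\exp\Big((\eta+M)t+\sum_{j=0}^{t-1}(V+V')\circ f^j\Big).
$$
Put $C=\eta+M+\mathbb E(V+V')$. By Birkhoff's theorem and Markov's inequality, a.s. for all $r>0$,
$$
\limsup_t\frac1t\log\nu_t\big(\{\|x\|>r\}\big)\le C-\xi r.
$$
The same bound holds for $\mu_t\le\nu_t$.

Split a closed set into its compact part in $\{\|x\|\le r\}$ and the rest, and let $r\to\infty$. This extends the upper bound to closed sets. The lower bound for the open set $\{\|x\|>r\}$ shows that the rate function is at least $\xi r-C$ there. Its level sets are therefore bounded. They are closed because it is a supremum of continuous functions, so they are compact. ∎

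## Appendix. Kingman's theorem started at $t_0$

The textbook statement [10, Theorem 10.1] has $t_0=1$ and does not assume ergodicity. It gives a random variable $L$, with $L^-$ integrable, such that $a_t/t\to L$ a.s. and $\mathbb Ea_t/t\to\mathbb EL$.

For general $t_0$, apply it to the sequence $(a_{nt_0}/t_0)_{n\ge1}$ and the map $f^{t_0}$. This gives both limits along multiples of $t_0$. The function $D=\max_{t_0\le s\le2t_0}a_s^-$ is integrable, so $D\circ f^t/t\to0$ a.s. by the Borel–Cantelli lemma. For $n=\lfloor t/t_0\rfloor\ge2$, superadditivity gives
$$
a_{(n-1)t_0}-D\circ f^{(n-1)t_0}\ \le\ a_t\ \le\ a_{(n+2)t_0}+D\circ f^t.
$$
Hence both limits hold along all integers. Since $\mathbb Ea_{nt}\ge n\,\mathbb Ea_t$, the limit of $\mathbb Ea_t/t$ equals its supremum over $t\ge t_0$.

Finally, superadditivity gives $L\ge L\circ f^s$ a.s. for $s\ge t_0$. The two sides have the same law, so they are equal a.s. Thus $L\circ f=L\circ f^{t_0+1}=L$ a.s., and ergodicity gives $L=\mathbb EL$ a.s.

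## References

1. R. R. Bahadur and S. L. Zabell, Large deviations of the sample mean in general vector spaces, *Ann. Probab.* 7 (1979), 587–621.
2. W. Bryc, On large deviations for uniformly strong mixing sequences, *Stochastic Process. Appl.* 41 (1992), 191–202.
3. P. Carmona, Directed polymer in random environment and last passage percolation, arXiv:0808.3842.
4. P. Carmona and Y. Hu, Fluctuation exponents and large deviations for directed polymers in a random environment, *Stochastic Process. Appl.* 112 (2004), 285–308.
5. R. Cerf and P. Petit, A short proof of Cramér's theorem in $\mathbb R$, *Amer. Math. Monthly* 118 (2011), 925–931; arXiv:1002.3496.
6. F. den Hollander and M. Zamparo, Quenched large deviations in renewal theory, *Stochastic Process. Appl.* 175 (2024), 104414; arXiv:2309.07502.
7. J. F. C. Kingman, Subadditive ergodic theory, *Ann. Probab.* 1 (1973), 883–909.
8. P. Petit, Cramér's theorem in measurable locally convex spaces, arXiv:1103.4416.
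9. S. R. S. Varadhan, Large deviations for random walks in a random environment, *Comm. Pure Appl. Math.* 56 (2003), 1222–1245.
10. P. Walters, *An Introduction to Ergodic Theory*, Graduate Texts in Mathematics 79, Springer, 1982.
11. M. Zamparo, Large deviations in discrete-time renewal theory, *Stochastic Process. Appl.* 139 (2021), 80–109; arXiv:1903.03527.
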